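\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Controlled Beam Splitter Gate Transparent to All Ancilla Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A controlled beam splitter mediated by a Kerr-cat qubit is transparent to ancilla phase flips. Bit flips and leakage still reach the bosonic modes, however, and the phase flips still limit the gate fidelity. We show how to suppress all of these errors for registers of definite total photon number, such as dual-rail qubits and constant-excitation codes. Each data mode is paired with an empty mode, and the ancilla is coupled equally to all pairs. It then acts only on a collective spin, which can be checked and reset without disturbing the data. With $m$ checks, the probability that an ancilla error of any kind corrupts the data is exponentially small in $m$. If the control qubit is also stored in cavities, one ancilla with error at most $1/12$ per operation yields controlled-SWAP and controlled beam splitter gates of arbitrarily small \emph{total} error. No postselection is used, and the numbers of modes and photons do not grow with the accuracy. The bounds are rigorous for lossless cavities, matched couplings and ideal ordinary beam splitters. With previously proposed parameters, the Kerr-cat dynamics is provably below the threshold.
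\end{abstract}

\maketitle

\section{Introduction}

We construct a controlled beam splitter (cBS) gate, with the controlled-SWAP (cSWAP or Fredkin) gate as a special case, whose accuracy is not limited by the nonlinear ancilla that mediates it. The ancilla may dephase, flip, heat or leak. It need not have a noise bias or a third level. The construction applies to data of definite total photon number, which includes any collection of dual-rail qubits \cite{Teoh} and constant-excitation codes \cite{CLY}.

The cSWAP underlies the swap test \cite{Buhrman} and the exponential SWAP gate \cite{Lau}, and it has been realized in circuit QED with transmon ancillas \cite{Gao,Chapman}. Its main weakness is that an ancilla error in the middle of the gate leaves the two registers partly swapped. Pietik\"ainen, \v{C}ernot\'ik, Puri, Filip and Girvin \cite{Source} addressed this with a Kerr-cat ancilla \cite{Puri}, whose dominant phase flips commute with the gate. For a cat of seven photons their simulations give a fidelity of $95.3\,\%$, or $99.3\,\%$ when the phase flips are factored out. The remainder reflects bit flips, leakage and the cross-Kerr interaction. Their gate equals cSWAP up to a controlled parity.

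Several other methods limit the propagation of ancilla errors (Table~\ref{table}). Three-level ancillas give first-order protection \cite{Rosenblum,Ma,Maiti}. With them, Tsunoda \emph{et al.} \cite{Tsunoda} obtain entangling gates whose error is of second order after postselection, and Xu \emph{et al.} \cite{Xu} correct one arbitrary ancilla fault. Ancillas with more levels can suppress bit flips exponentially, at the price of more phase flips \cite{Puri,Direkci}. The closest work in aim is that of D\'ecultot, Gautier and Mirrahimi \cite{Flags}. They record the effect of any number of ancilla decays in a flag oscillator and undo it by feedback. A random rotation remains, whose width is set by the flag amplitude and which a bosonic code must correct. Finally, linear optics with ancillary photons \cite{KLM} and concatenated codes reach any accuracy, but with a growing number of modes and photons.

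\begin{table}[b]
\begin{tabular}{|l|l|}
\hline
Method & Remaining ancilla-induced error\\
\hline
Kerr-cat cBS \cite{Source} & $O(q)$, mostly on the control\\
Error detection \cite{Tsunoda} & $O(q^2)$, postselected\\
Error correction \cite{Xu} & $O(q^2)$\\
Oscillator flag \cite{Flags} & rotation set by the flag amplitude\\
This work & $e^{-\Omega(m)}$ on fixed hardware\\
\hline
\end{tabular}
\caption{Methods for ancilla-mediated bosonic operations. Here $q$ is the ancilla error per operation and $m$ is the number of checks. The other methods also cover single-mode codes, whereas ours needs a definite total photon number.}\label{table}
\end{table}

Our gate starts from the method of Zhou \emph{et al.} \cite{Zhou} for adding a control to an operation $W$. The control decides whether the photons stay where they are or move to a second set of modes, and $W$ is applied to the second set only. We call the two sets \emph{lanes}. Suppose that the ancilla couples in the same way to every mode of a lane. Then it cannot tell data states apart, and the data form a noiseless subsystem \cite{KLV}. Equal coupling is used for the same reason in erasure checks of dual-rail qubits \cite{Teoh,Hung}. The only harm that the ancilla can do is to leave the photons split between the lanes at the moment when $W$ acts. We exclude this by checking beforehand, as one verifies a cat state in Shor's syndrome extraction \cite{Shor}.

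The new element is that the verified state is carried by the lane label of the data photons themselves. In Shor's method the cat state is coupled to the data by noisy two-qubit gates, whose faults require an outer code. Here that coupling is an ordinary linear operation in which no ancilla takes part. Every nonlinear step acts on the lane label alone and can be repeated or abandoned without harming the data.

We obtain two results. First, an ancilla-controlled gate can be made transparent to all ancilla errors, up to an exponentially small probability. Second, if the control is a dual-rail qubit, the error of the complete gate can be made arbitrarily small below a constant threshold. To our knowledge, this is the first cSWAP construction that suppresses general ancilla errors to all orders on fixed hardware.

\section{Controlled beam splitter with an arbitrary ancilla}

\subsection{The two-lane Hamiltonian}

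Let the data occupy modes $a_1,\dots,a_M$ (lane 0) and contain exactly $N\geq2$ photons in total. For a cSWAP these are all the modes of both registers. We add empty modes $b_1,\dots,b_M$ (lane 1) and define
\begin{equation}
J_+=J_-^\dagger=\sum_\mu b_\mu^\dagger a_\mu,\qquad n=\sum_\mu b_\mu^\dagger b_\mu ,
\end{equation}
together with $J_x=(J_++J_-)/2$ and the total photon number $\hat N$. Applying the symmetrized controlled-phase beam splitter of Ref.~\cite{Source} to every pair $(a_\mu,b_\mu)$ with equal strength gives
\begin{equation}\label{eq:H}
\begin{split}
H={}&-KL^\dagger L+\lambda(t)J_x(c+c^\dagger)+\zeta(t)J_x\\
&-\chi(\hat N-N)(c^\dagger c-\alpha^2).
\end{split}
\end{equation}
Here $c$ is the Kerr-cat mode, $\alpha$ is its real amplitude, and $L=c^2-\alpha^2$. The cross-Kerr term vanishes identically because $\hat N=N$.

For an $N$-photon state $\psi$ of lane 0, set
\begin{equation}\label{eq:sub}
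\ket{j,\psi}=\sqrt{\frac{(N-j)!}{j!\,N!}}\,J_+^j\ket{\psi},\qquad 0\leq j\leq N .
\end{equation}
From $[J_-,J_+]=\hat N-2n$ and $J_-\psi=n\psi=0$, induction gives $J_-J_+^j\psi=j(N-j+1)J_+^{j-1}\psi$. Hence
\begin{subequations}\label{eq:spin}
\begin{align}
\langle j,\psi|j',\psi'\rangle&=\delta_{jj'}\langle\psi|\psi'\rangle,\\
n\ket{j,\psi}&=j\ket{j,\psi},\\
J_+\ket{j,\psi}&=\sqrt{(j+1)(N-j)}\,\ket{j+1,\psi},\\
J_-\ket{j,\psi}&=\sqrt{j(N-j+1)}\,\ket{j-1,\psi}.
\end{align}
\end{subequations}
These states therefore span a tensor product of the data with a spin $N/2$, the \emph{lane spin}. The operators $J_\pm$ and $n$ act on the spin only. Any Hamiltonian that contains the cavities only through $J_\pm$, $n$ and $\hat N$ acts as the identity on the data, whatever the ancilla and its environment do.

The state $\ket{0,\psi}$ is $\psi$ in lane 0, and $\ket{N,\psi}$ is $\psi$ in lane 1. We call $j=0,N$ the \emph{poles} and denote their projector by $\Pi$. Let $W$ be any passive linear-optical unitary, such as a beam splitter or a SWAP, and let $W_1$ be this operation applied to lane 1. Since $W_1$ leaves the vacuum unchanged,
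\begin{equation}\label{eq:W}
W_1\Pi=\ket{0}\bra{0}\otimes 1+\ket{N}\bra{N}\otimes W .
\end{equation}
A linear operation thus becomes a gate controlled by the lane spin. We also use the passive operations
\begin{equation}
X=e^{i\pi(N/2-J_x)},\qquad Z=e^{i\pi n/N}.
\end{equation}
The first exchanges $a_\mu\leftrightarrow b_\mu$, so that $X\ket{j}=\ket{N-j}$. On the poles, $X$ and $Z$ are Pauli matrices.

In the cat subspace, $c+c^\dagger$ is proportional to the Pauli operator $Z_c$ of the ancilla. Up to a known ancilla phase, Eq.~\eqref{eq:H} therefore generates
\begin{equation}\label{eq:C}
\ket{0}\bra{0}_c\otimes1+\ket{1}\bra{1}_c\otimes e^{i\vartheta G},\qquad G=\tfrac N2-J_x .
\end{equation}
Conjugation by balanced beam splitters between the lanes replaces $G$ by $n$. A transmon with a switchable dispersive coupling to $n$ provides the same two operations. We use them in two ways:
\begin{itemize}
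\item \emph{Routing} is Eq.~\eqref{eq:C} with $\vartheta=\pi$, that is, an ancilla-controlled $X$.
\item A \emph{test} prepares an ancilla in $\ket{+}$, applies Eq.~\eqref{eq:C}, and measures the ancilla in the basis $\ket{\pm}$. Its ideal Kraus operators are $(1\pm X)/2$ for an $X$ test and $(1\pm e^{i\vartheta n})/2$ for an $n$ test.
\end{itemize}

The noise model consists of three assumptions.
\begin{enumerate}
\item[(i)] Routing and tests act as the identity on the data factor, and the Kraus operators of an $n$ test commute with $n$.
\item[(ii)] Each routing and each complete test differs from its ideal version by at most $q$, measured by half the diamond norm. The noise has no memory between operations, and leakage of an ancilla is removed before its next use.
\item[(iii)] The cavities are lossless and passive operations are ideal.
\end{enumerate}
Assumption (i) holds for arbitrary ancilla noise under Eq.~\eqref{eq:H}, by Eq.~\eqref{eq:spin} and because $[H,J_x]=0$. Assumption (ii) allows coherent as well as incoherent errors. Cavity damping is also neglected in Ref.~\cite{Source}.

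\subsection{Error transparency in the controlled beam splitter}

Fix an integer $m\geq1$ and write
\begin{equation}
u=(1-q)^m,\qquad v=(\tfrac12+q)^m .
\end{equation}
The gate uses two subroutines. All random choices in them are uniform and independent.

\emph{Verification modulo $d$.} Apply $e^{2\pi ikn/d}$ with a random $k\in\mathbb Z_d$. Then run $m$ of the $n$ tests, each with $\vartheta=2\pi k/d$ for a new random $k$. Accept if every outcome is $+$. For $d=N$ this checks that the spin is at a pole without revealing which one. For $d=N+1$ it checks that $j=0$.

\emph{Reset.} Verify modulo $N+1$ and stop upon acceptance. Otherwise apply a Haar-random rotation of the lane spin, which is a passive operation, and verify again. Allow at most $\ell_1=1+\lceil(N+1)m/u\rceil$ verifications.

One \emph{attempt} at the gate has five steps:
\begin{enumerate}
\item Route, using the control qubit.
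\item Verify modulo $N$, using a second ancilla.
\item If the verification accepts, apply $W_1$.
\item Route again.
\item Reset.
\end{enumerate}
We repeat attempts until $W_1$ has been applied, allowing at most $\ell_2=\lceil m/[(1-q)u]\rceil$ of them. A rejected attempt leaves the data untouched, so nothing is discarded. Without faults the procedure takes $2m+2$ ancilla operations and equals the controlled-$W$ gate exactly, with no residual parity. It never takes more than $O(Nm^3/u^2)$ operations.

\medskip\noindent\textbf{Result 1.} \emph{Let $q<1/2$, and allow arbitrary noise on the control while it idles. The channel implemented on the control and the data is a sum $\mathcal G_0+\mathcal G_1$ of completely positive maps. Every Kraus operator of $\mathcal G_0$ has the form}
\begin{equation}\label{eq:AB}
A\otimes1+B\otimes W,
\end{equation}
\emph{where $A$ and $B$ act on the control. For every input, $\mathcal G_1$ occurs with probability at most}
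\begin{equation}\label{eq:eps}
\varepsilon_m=\frac{N+4}{1-q}\left[\frac{\frac12+q}{(1-q)^2}\right]^m .
\end{equation}

The proof is in Appendix~\ref{app:gate}. The bound decays exponentially whenever $q<(3-\sqrt7)/2\approx0.177$.

Equation~\eqref{eq:AB} is the form of transparency that one can ask for when bit flips are allowed. Writing $\mathrm{c}W$ for the ideal gate, it equals
\begin{equation}
\sum_{s=0,1}\Big(A\ket{s}\bra{0}\,\mathrm{c}W\,\ket{0}\bra{s}+B\ket{s}\bra{1}\,\mathrm{c}W\,\ket{1}\bra{s}\Big).
\end{equation}
Every fault thus acts as if it had struck the control before or after an ideal gate. For $W=\mathrm{SWAP}$ there are no partial swaps, and the exchange symmetry of the data is conserved.

\subsection{Removing the errors of the control}

A noisy control qubit still carries its own errors, which dominate the infidelity in Ref.~\cite{Source}. To remove them we store the control in cavities as well and use the ancilla only for measurements, which can be repeated.

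Let $P$ be a passive operation with $P^2=1$. Examples are a SWAP of two registers, the parity of a mode, and any Pauli product on dual-rail qubits. One attempt at measuring $P$ proceeds as follows:
\begin{enumerate}
\item Run an $X$ test and apply $Z$ if the outcome is $-$. Ideally this prepares the lane spin in $(\ket{0}+\ket{N})/\sqrt2$.
\item Verify modulo $N$. Before the verification and after each of its tests, apply $X$ with probability $1/2$.
\item If the verification accepts, apply $P$ to lane 1. Then apply $Z^s$ for a random bit $s$, run an $X$ test, and record its outcome multiplied by $(-1)^s$.
\item Reset.
\end{enumerate}
A \emph{round} consists of attempts up to the first acceptance, again at most $\ell_2$ of them. We run $r$ rounds, where $r$ is the smallest odd integer not below $2m(1-2q)^{-2m-4}$, and report the majority of the recorded values. Finally we apply $P$ to lane 0 with probability $1/2$. The random operations are twirls \cite{Bennett}, which stop coherent errors from accumulating.

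\medskip\noindent\textbf{Result 2.} \emph{Let $q\leq1/12$, and define}
\begin{equation}
\Gamma=\frac1{(1-q)^2(1-2q)^2},\qquad \eta=(\tfrac12+q)\Gamma .
\end{equation}
\emph{Then $\eta<1$. The procedure is a mixture of the ideal projective measurement of $P$ with another instrument, whose weight is at most}
\begin{equation}\label{eq:delta}
\delta_m=10\,m(N+4)\,\eta^m .
\end{equation}
\emph{It uses $2M$ modes, one ancilla, and at most $O(Nm^4\Gamma^m)$ ancilla operations.}

The proof is in Appendix~\ref{app:meas}. The bound covers both the outcome and the state after the measurement. For $P=\mathrm{SWAP}$ it gives a nondestructive swap test of arbitrary accuracy.

Gates follow by the standard conversion of measurements into rotations \cite{Litinski}. Include among the data one helper dual-rail qubit $h$ in the state $\ket{+}$, and let $\Pi_\pm=(1\pm P)/2$. Measure $PZ_h$ with outcome $\sigma$ and apply the passive rotation $e^{-i\sigma\theta Z_h}$. The state becomes
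\begin{equation}
e^{-i\theta P}\big(\Pi_\sigma\ket{\psi}\ket{0}_h+\Pi_{-\sigma}\ket{\psi}\ket{1}_h\big).
\end{equation}
Now measure $X_h$, and apply $PZ_h$ if the outcome is $-$. Up to a sign, the result is $e^{-i\theta P}\ket{\psi}\ket{+}_h$. Thus $e^{-i\theta P}$, which includes the exponential SWAP, has error at most $2\delta_m$.

For a dual-rail control with Pauli operator $Z_C$,
\begin{equation}
\mathrm{c}P=e^{i\pi/4}\,e^{-i\pi Z_C/4}\,e^{-i\pi P/4}\,e^{i\pi Z_CP/4}.
\end{equation}
The factor $e^{-i\pi Z_C/4}$ is passive. Hence \emph{the complete Fredkin gate, control included, has error at most $4\delta_m$} in half the diamond norm. For a general beam splitter $U(\theta)=\exp[\theta(a_1^\dagger a_2-a_1a_2^\dagger)/2]$, take $P=e^{i\pi a_1^\dagger a_1}$. Then $PU(-\theta/2)P=U(\theta/2)$, so
\begin{equation}
\mathrm{c}U(\theta)=U(\theta/2)\;\mathrm{c}P\;U(-\theta/2)\;\mathrm{c}P ,
\end{equation}
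with error at most $8\delta_m$. In these bounds $N$ includes the control and helper photons.

To compare with the second-order schemes of Table~\ref{table}, fix $N$ and an order $t$, and take $m=\lceil(t+1)\log_2(1/q)\rceil$. As $q\to0$, the error is $O(q^t)$ and the cost is $O(\log^4(1/q))$ operations. At fixed $q\leq1/12$, any error $\delta$ is reached at a cost of $\delta^{-\gamma}$ times logarithmic factors, where $\gamma=\ln\Gamma/\ln(1/\eta)$. This exponent is approximately $6q/\ln2$ for small $q$ and becomes large near the threshold.

\subsection{Ancilla error per operation}

Let $q_0$ be the error of ancilla preparation and readout. For a two-level ancilla with jump operators $F_k$ and interaction time $T$, the bound $\norm{\mathcal D[F]}_\diamond\leq2\norm{F}^2$ on a dissipator gives $q\leq q_0+T\sum_k\norm{F_k}^2$.

For the Kerr cat we use the master equation of Ref.~\cite{Source}, with single-photon loss rate $\kappa$, thermal population $N_t$ and any rate of two-photon dissipation. Appendix~\ref{app:cat} shows, without truncating the oscillator, that for $\alpha^2\geq3$
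\begin{equation}\label{eq:q}
\begin{split}
q\leq{}&q_0+(2+2.3N)\varphi\\
&+\kappa(1+2N_t)T\big[\alpha^2+2+2(\alpha+1)^2\varphi\big],
\end{split}
\end{equation}
where $\varphi=0.26|\lambda|N/(K\alpha^2)$ and $T\leq\pi/(4\alpha|\lambda|)$.

The parameters of Ref.~\cite{Source} correspond to $|\lambda|=0.018K$, $\kappa=2\times10^{-4}K$ and $N_t=0.06$. A Fredkin gate on three dual-rail qubits with one helper has $N=4$. For $\alpha^2=7$, Eq.~\eqref{eq:q} gives $q\leq q_0+0.064$. Within this effective model, the threshold $1/12$ is met if $q_0\leq0.019$.

\section{Conclusions}

When an ancilla is coupled equally to all modes of a register with definite photon number, its errors are confined to a collective spin. Verifying that spin makes a controlled beam splitter transparent to every ancilla error, up to an exponentially small probability. With the control stored in cavities, the same method suppresses the total error of the cSWAP and cBS gates below any power of the ancilla error. The number of modes is doubled once and does not depend on the accuracy.

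The scheme has three limitations. First, it does not protect superpositions of different total photon numbers, such as the single-rail qubits simulated in Ref.~\cite{Source}. A truncated single-mode code can be padded by $\ket{k}\to\ket{k,k_{\max}-k}$, but that conversion is not itself protected. Second, cavity loss, mismatched couplings and imperfect linear operations are not suppressed. If they change each operation by at most $q'$, the triangle inequality adds at most $q'$ times the number of operations to the error. Photon loss remains detectable because it lowers $N$. Third, the repetitions take time, and we have not optimized the constants. In a real device the cavity lifetime will set the useful value of $m$, and we do not claim an advantage at present lifetimes. What the construction shows is that ancilla noise alone sets no floor on the gate error.

\appendix

\section{Derivation of the transparency bound}\label{app:gate}

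\emph{Verification.} Call $j$ good if $j\equiv0\pmod d$ and bad otherwise. The initial random phase acts trivially on good states and removes all coherence between good and bad ones. We may therefore insert a projective measurement of good versus bad before it without changing the channel.

An ideal $n$ test on $\ket{j}$ gives $+$ with probability $\cos^2(\pi kj/d)$. The average over $k$ is $1$ for good $j$ and $1/2$ for bad $j$. By (ii), the actual averages are at least $1-q$ and at most $\frac12+q$, respectively. By (i), the tests do not change $j$. Hence
\begin{equation}\label{eq:ver}
\Pr(\text{accept}\,|\,\text{good})\geq u,\qquad \Pr(\text{accept}\,|\,\text{bad})\leq v ,
\end{equation}
and a good state stays good. This holds even if the spin is entangled with other systems.

We say that a \emph{failure} occurs if a verification accepts a bad state, or if a loop exhausts its limit $\ell_1$ or $\ell_2$ without acceptance. Let $\mathcal G_0$ be the part of the channel without failures and $\mathcal G_1$ the rest.

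\emph{Form of $\mathcal G_0$.} Without failures, the spin starts and ends in $\ket{0}$. The operation $W_1$ is applied exactly once, to a state in the range of $\Pi$, so it acts as in Eq.~\eqref{eq:W}. Every other operation is the identity on the data factor. Each Kraus operator is therefore of the form \eqref{eq:AB}.

\emph{Reset.} The first verification accepts a bad state with probability at most $v$. The lane spin is irreducible, so after each random rotation it is maximally mixed and uncorrelated with everything else. Each later verification therefore ends the reset correctly with probability at least $u/(N+1)$, and wrongly with probability at most $Nv/(N+1)$.

The expected number of later verifications is thus at most $(N+1)/u$, and together they contribute at most $Nv/u$ to the failure probability. The limit $\ell_1$ is exhausted with probability at most
\begin{equation}
\Big(1-\frac{u}{N+1}\Big)^{\ell_1-1}\leq e^{-m}\leq v .
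\end{equation}
A reset therefore fails with probability at most $2v+Nv/u\leq(N+2)v/u$.

\emph{Attempts.} If no failure has occurred, an attempt begins with the spin in $\ket{0}$. Ideal routing takes it into the span of the poles for every state of the control. By (ii), the state in step 2 is thus bad with probability at most $q$. The attempt fails with probability at most
\begin{equation}
qv+(N+2)v/u\leq(N+3)v/u .
\end{equation}
It is accepted with probability at least $(1-q)u$. The expected number of attempts begun before any failure is therefore at most $1/[(1-q)u]$. The probability of exhausting $\ell_2$ without an earlier failure is at most $[1-(1-q)u]^{\ell_2}\leq e^{-m}\leq v$. Altogether,
\begin{equation}
\Pr(\text{failure})\leq\frac{(N+3)v}{(1-q)u^2}+v\leq\varepsilon_m .
\end{equation}
The number of ancilla operations is at most $\ell_2(m+2+m\ell_1)=O(Nm^3/u^2)$. This proves Result 1.

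\section{Derivation of the measurement bound}\label{app:meas}

\emph{Failures.} The random exchanges $X$ map poles to poles and other states to other states, so Eq.~\eqref{eq:ver} still holds. Step 1 produces a bad state with probability at most $q$. The argument of Appendix~\ref{app:gate} then bounds the failure probability by $\varepsilon_m$ per round.

Without failures, Eq.~\eqref{eq:W} shows that every Kraus operator on the data is a product of linear combinations of $1$ and $P$. It therefore has the form $x_+\Pi_++x_-\Pi_-$. The final random application of $P$ removes the cross terms. The failure-free part of the instrument with reported outcome $z$ is thus
\begin{equation}\label{eq:inst}
\rho\mapsto p_{z,+}\,\Pi_+\rho\Pi_++p_{z,-}\,\Pi_-\rho\Pi_- .
\end{equation}
Here $p_{z,w}$ is the probability of reporting $z$ without failure when the input has eigenvalue $w$. It remains to bound $p_{w,w}$ from below.

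\emph{The verified state.} Let $\ket{\phi_\pm}=(\ket{0}\pm\ket{N})/\sqrt2$. After step 1 and the first random $X$, the block of the spin state on the poles commutes with $X$. It can be written $(g+hX)/2$ with real $g\leq1$ and $h$. By (ii), its weight on $\phi_+$ satisfies $(g+h)/2\geq1-q$. Therefore
\begin{equation}\label{eq:ratio}
\frac hg\geq\frac{2(1-q)}{g}-1\geq1-2q .
\end{equation}
The normalized state is $(1+\beta X)/2$ with $\beta\geq1-2q$.

By (i), an $n$ test with outcome $+$, averaged over $k$, multiplies each matrix element $\rho_{jj'}$ by a number $S_{jj'}$. Now put $g=(S_{00}+S_{NN})/2\leq1$ and $h=\mathrm{Re}\,S_{0N}$. The test and the following random $X$ map
\begin{equation}
\tfrac12(1+\beta X)\mapsto\tfrac12(g+\beta hX).
\end{equation}
The ideal test returns $+$ on $\phi_+$ and leaves it unchanged, so (ii) again gives $(g+h)/2\geq1-q$. Equation~\eqref{eq:ratio} applies once more. After $m$ tests, an accepted good state is $(1+\beta X)/2$ with $\beta\geq(1-2q)^{m+1}$.

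\emph{Readout.} On data with eigenvalue $w$, applying $P$ to lane 1 acts on the poles as $1$ for $w=+1$ and as $Z$ for $w=-1$. It therefore replaces $\beta$ by $w\beta$. Let $E$ be the difference of the two POVM elements of the noisy $X$ test, restricted to the poles. By (ii), $\pm\bra{\phi_\pm}E\ket{\phi_\pm}\geq1-2q$, so $\frac12\Tr(EX)\geq1-2q$. The recorded value $y=\pm1$ has mean
\begin{equation}
\frac12\sum_{s=0,1}(-1)^s\Tr\Big[E\,\frac{1+(-1)^sw\beta X}{2}\Big]=\frac{w\beta}2\Tr(EX).
\end{equation}
The mean of $wy$ is thus at least $\beta_m=(1-2q)^{m+2}$.

\emph{Majority.} For round $i$, set $Y_i=1$ if a failure occurs before its value is recorded, and $Y_i=wy_i$ otherwise. Every attempt not preceded by a failure starts from $\ket{0}$. The mean of $Y_i$ conditioned on the earlier rounds is therefore at least $\beta_m$. The Azuma--Hoeffding inequality \cite{Hoeffding} for variables in $[-1,1]$ gives
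\begin{equation}
\Pr\Big(\sum_iY_i\leq0\Big)\leq e^{-r\beta_m^2/2}\leq e^{-m}.
\end{equation}
Hence $p_{w,w}\geq1-\delta$ with $\delta=r\varepsilon_m+e^{-m}$. By Eq.~\eqref{eq:inst}, subtracting $1-\delta$ times the ideal measurement from the actual instrument leaves a completely positive map. This is the claimed mixture.

Since $r\leq4m/\beta_m^2$ and $e^{-m}\leq\eta^m$,
\begin{equation}
\delta\leq\Big[\frac{4m(N+4)}{(1-q)(1-2q)^4}+1\Big]\eta^m .
\end{equation}
For $q\leq1/12$ the denominator exceeds $0.44$, which gives Eq.~\eqref{eq:delta}. The quantity $\eta$ increases with $q$ and equals $3024/3025$ at $q=1/12$. The cost is $r$ times $O(Nm^3/u^2)$, which is $O(Nm^4\Gamma^m)$. This proves Result 2.

\section{Error of the Kerr-cat operation}\label{app:cat}

We take $\lambda$ constant for a time $T$ and apply the ordinary beam splitter separately. With $V=\lambda J_x(c+c^\dagger)$, the master equation is $\dot\rho=\mathcal L\rho$, where
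\begin{equation}
\begin{split}
\mathcal L\rho={}&-i[-KL^\dagger L+V,\rho]+\kappa_2\mathcal D[L]\rho\\
&+\kappa(1+N_t)\mathcal D[c]\rho+\kappa N_t\mathcal D[c^\dagger]\rho .
\end{split}
\end{equation}
This is the equation of Ref.~\cite{Source} with part of the two-photon drive absorbed into the dissipator. We assume $\alpha^2\geq3$ and write $n_c=c^\dagger c$.

\emph{Cat subspace.} Let $Q$ project onto $\ker L$, which is spanned by the even and odd cat states $\ket{\mathcal C_\pm}$. They satisfy $c\ket{\mathcal C_\pm}=\alpha(\tanh\alpha^2)^{\pm1/2}\ket{\mathcal C_\mp}$. It follows that $(1-Q)cQ=0$ and
\begin{subequations}
\begin{align}
Q(c+c^\dagger)Q&=2\tilde\alpha Z_c,\\
\norm{(1-Q)c^\dagger Q}^2&=1+\frac{2\alpha^2}{\sinh2\alpha^2}\leq1.03 .
\end{align}
\end{subequations}
Here $Z_c=\ket{\mathcal C_+}\bra{\mathcal C_-}+\mathrm{H.c.}$ and
\begin{equation}
\tilde\alpha=\tfrac\alpha2\big(\sqrt{\tanh\alpha^2}+\sqrt{\coth\alpha^2}\big)\geq\alpha .
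\end{equation}
The ideal generator is $V_0=2\tilde\alpha\lambda Z_cJ_x$. The angle in Eq.~\eqref{eq:C} can be chosen with $|\vartheta|\leq\pi$, so $|\lambda|T\leq\pi/(4\tilde\alpha)$.

\emph{Gap.} From $c^2+c^{\dagger2}\leq2n_c+1$ we obtain $L^\dagger L\geq\alpha^4-\alpha^2(2n_c+1)$. Also $L^\dagger L\geq(2/\alpha^2)L^\dagger L$. Therefore
\begin{equation}
LL^\dagger=L^\dagger L+4n_c+2\geq2\alpha^2 ,
\end{equation}
and so $L^\dagger L\geq2\alpha^2$ on the range of $1-Q$.

\emph{Approximate solution.} Let $\Psi(t)=e^{-iV_0t}\Psi(0)$ be a unit vector in the range of $Q$, possibly entangled with a reference system. Then $V\Psi=V_0\Psi+\Xi$, where
\begin{equation}
\Xi=\lambda J_x(1-Q)c^\dagger\Psi,\qquad\norm{\Xi}\leq0.51|\lambda|N .
\end{equation}
Define $\Phi$ in the range of $1-Q$ by
\begin{equation}\label{eq:Phi}
(iK-\kappa_2/2)L^\dagger L\,\Phi=i\,\Xi .
\end{equation}
The gap gives $\norm{\Phi}\leq\varphi$, with $\varphi$ as in Eq.~\eqref{eq:q}. It also gives $\norm{L\Phi}^2\leq\norm{\Phi}\norm{\Xi}/K\leq2\alpha^2\varphi^2$. Since $\Phi$ depends linearly on $\Psi$, we have $\norm{\dot\Phi}\leq\norm{V_0}\varphi=\tilde\alpha|\lambda|N\varphi$.

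For any vector $x$, the identity $\norm{c^2x}^2=\norm{n_cx}^2-\bra{x}n_c\ket{x}$ implies $\norm{n_cx}\leq\norm{c^2x}+\norm{x}$. With $c^2=L+\alpha^2$, this yields
\begin{subequations}\label{eq:mom}
\begin{align}
\norm{(n_c+1)\Psi}&\leq\alpha^2+2,\\
\norm{(n_c+1)\Phi}&\leq(\alpha^2+\sqrt2\alpha+2)\varphi\leq(\alpha+1)^2\varphi .
\end{align}
\end{subequations}
Consequently $\norm{c\Phi}$ and $\norm{c^\dagger\Phi}$ are at most $(\alpha+1)\varphi$, and $\norm{V\Phi}\leq(\alpha+1)|\lambda|N\varphi$.

Consider $\varsigma=\ket{\Psi}\bra{\Psi}+\ket{\Phi}\bra{\Psi}+\ket{\Psi}\bra{\Phi}$. Because $L\Psi=0$, Eq.~\eqref{eq:Phi} cancels the term $-i\ket{\Xi}\bra{\Psi}$ and its adjoint in $\mathcal L\varsigma-\dot\varsigma$. Three contributions remain. We bound half the trace norm of each.
\begin{enumerate}
\item Loss and gain acting on $\ket{\Psi}\bra{\Psi}$ contribute at most $\kappa(1+2N_t)(\alpha^2+2)$, by Eq.~\eqref{eq:mom}.
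\item Loss and gain acting on the two cross terms contribute at most $2\kappa(1+2N_t)(\alpha+1)^2\varphi$.
\item The operator $-iV\ket{\Phi}\bra{\Psi}-\ket{\dot\Phi}\bra{\Psi}+i\ket{\Phi}\bra{\Xi}$ and its adjoint contribute at most $(\alpha+\tilde\alpha+1.51)|\lambda|N\varphi$. Over the time $T$ this integrates to less than $2.3N\varphi$.
\end{enumerate}
The true evolution contracts the trace norm, so the distance between $\rho$ and $\varsigma$ grows by at most the time integral of these terms. At both $t=0$ and $t=T$, we have $\frac12\norm{\varsigma-\ket{\Psi}\bra{\Psi}}_1\leq\varphi$. Adding all contributions and $q_0$ gives Eq.~\eqref{eq:q}.

\section{Alternative scheme without tests}\label{app:chain}

If one accepts a heralded gate, the tests and all assumptions on the strength or memory of the ancilla noise can be dropped. Use $R+1$ lanes with modes $d_{\mu,k}$, coupled as in a perfect-state-transfer chain \cite{Christandl}:
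\begin{equation}
J_+=\sum_\mu\sum_{k=0}^{R-1}\sqrt{(k+1)(R-k)}\;d_{\mu,k+1}^\dagger d_{\mu,k}.
\end{equation}
We require that the ancilla couple only to $J_\pm$, $[J_+,J_-]$ and $\hat N$. This allows the unsymmetrized interaction $J_+c^\dagger+\mathrm{H.c.}$ of Ref.~\cite{Source}.

An ancilla-controlled $\pi$ rotation moves the photons from lane 0 to lane $R$. Apply $W$ there. Then route back directly between lanes $0$ and $R$, with the middle lanes disconnected, and accept if all photons are in lane 0. We claim that the accepted operator is
\begin{equation}\label{eq:chain}
A\otimes1+B\otimes W+\Delta,\qquad\norm{\Delta}^2\leq N^{1-R},
\end{equation}
where $A$ and $B$ act on the ancilla and its environment.

To see this, work in first quantization. Represent lane $k$ of one photon by the symmetric state of weight $k$ in a block of $R$ qubits. Then $J_+$ is the collective raising operator of $NR$ qubits. Whatever the ancilla does, the first step acts as $\sum_jA_j\otimes\ket{D_j}$ and leaves the data factor unchanged. Here $\ket{D_j}$ is the uniform superposition of strings of weight $j$, and $\sum_jA_j^\dagger A_j=1$.

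Acceptance requires the middle lanes to be empty after this step, so every block must be all zeros or all ones. This projection annihilates $\ket{D_j}$ unless $j=iR$ for an integer $i$. In that case it leaves a vector of squared norm
\begin{equation}
\binom Ni\Big/\binom{NR}{iR}\leq\binom Ni^{1-R}.
\end{equation}
The inequality follows by choosing $i$ elements from each of $R$ groups of size $N$.

The terms $i=0$ and $i=N$ are the poles and give $A\otimes1+B\otimes W$, as in Appendix~\ref{app:gate}. The other terms are mutually orthogonal and have $\binom Ni\geq N$. The later steps cannot increase their norm, which proves Eq.~\eqref{eq:chain}.

\end{document}
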